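\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\F{\mathbb{F}} \def\C{\mathbb{C}}
\def\cH{\mathcal{H}} \def\cL{\mathcal{L}} \def\cM{\mathcal{M}} \def\cS{\mathcal{S}}
\def\GL{\mathrm{GL}} \def\Ind{\mathrm{Ind}} \def\End{\mathrm{End}}

\title{Unipotent Hecke algebras of $\GL_n(\F_q)$\\ via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives an elementary proof of Thiem's theorem on the algebras $\cH_\mu=\End_G(\Ind_U^G(\psi_\mu))$ for $G=\GL_n(\F_q)$, including the decomposition theorem of Zelevinsky on which it depends. The constituents of the Gelfand-Graev characters form a monoid with unique factorization, and a count identifies it with a monoid of polynomials. The RSK correspondence then produces the irreducible $\cH_\mu$-modules, their dimensions and their weight multiplicities, with no prior knowledge of the characters of $G$.
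\end{abstract}

\section{Introduction}

Gelfand and Graev \cite{GG} found that a nondegenerate linear character of the unitriangular group $U$ induces to a multiplicity free character of $G=\GL_n(\F_q)$. Zelevinsky \cite{Z} decomposed the characters induced from the degenerate linear characters $\psi_\mu$, where $\mu=(\mu_1,\ldots,\mu_\ell)$ is a composition of $n$. Thiem \cite{Th} used this decomposition to develop the combinatorics of the \emph{unipotent Hecke algebras}
$$\cH_\mu=\End_G(\Ind_U^G(\psi_\mu)).$$

This paper proves the main results of \cite{Th}, for all $q$ and all $\mu$:
\begin{enumerate}
\item[(a)] The index set $N_\mu$ of the double coset basis of $\cH_\mu$ is in explicit bijection with the $\ell\times\ell$ matrices of monic polynomials with nonzero constant term whose degrees add up to $\mu_i$ in row $i$ and in column $i$ (Theorem \ref{basis}).
\item[(b)] The irreducible $\cH_\mu$-modules $\cH_\mu^\lambda$ are indexed by families of partitions $\lambda$, and $\dim\cH_\mu^\lambda$ counts the column strict tableaux of shape $\lambda$ and weight $\mu$. An RSK correspondence between $N_\mu$ and pairs of such tableaux realizes the identity $\dim\cH_\mu=\sum_\lambda(\dim\cH_\mu^\lambda)^2$ (Theorems \ref{RSK} and \ref{dims}).
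\item[(c)] The commutative algebra $\cH_{(\mu_1)}\otimes\cdots\otimes\cH_{(\mu_\ell)}$ embeds in $\cH_\mu$, and tableaux count its weight multiplicities in $\cH_\mu^\lambda$ (Theorems \ref{cartan} and \ref{weights}).
\end{enumerate}

The difficulty lies in the dimension formula in (b). Zelevinsky derives it from his structure theory of positive self-adjoint Hopf algebras. Thiem derives it from Green's determination of the characters of $G$ \cite{Gr}, in Macdonald's formulation by Hall-Littlewood functions \cite{Mac}. A third route uses Deligne-Lusztig theory \cite[\S10]{DL}. The proof here uses none of these theories. In \cite{Th} the RSK correspondence accounts for a dimension identity that is already known; here it proves the dimension formula. The inputs are the general character theory of finite groups, the Bruhat decomposition, rational canonical form, and Knuth's bijection.

Section 2 fixes notation. Sections 3 and 4 construct the two bijections. Section 5 contains the new argument and completes (b), and Section 6 deduces (c). Section 7 checks that our labels $\lambda$ agree with those of Green, which are the ones used in \cite{Th}. Green's theorem appears only in that comparison, as the definition of his labels.

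Several ingredients are borrowed. The maps in Sections 3, 4 and 6 are Thiem's, and the proofs there are condensed forms of his. Theorem \ref{GGthm} is the classical argument of \cite{GG}. The two formulas of Theorem \ref{mackey} are standard (see \cite[\S9]{Z}; the first is the finite analogue of Rodier's heredity theorem \cite{Ro}), and their proofs are included. Extracting irreducible characters from the RSK correspondence by triangularity is the method used for the symmetric group in \cite[\S3.3]{Pr}. The step I have not found elsewhere is the proof of Theorem \ref{monoid}, which makes that method apply to all the characters of $G$. Its last part resembles the count of cuspidal characters in \cite[Chapter 4]{GR}, which is made there after the Hopf algebra structure theorem.

\section{Preliminaries: Hecke algebras, tableaux, and $\GL_n(\F_q)$}

\noindent\textbf{Hecke algebras.} Let $\theta$ be a linear character of a subgroup $U$ of a finite group $G$, and let $e=|U|^{-1}\sum_{u\in U}\theta(u^{-1})u$. We realize $\End_G(\Ind_U^G(\theta))$ as $\cH=e\C Ge$ and use two facts from \cite[\S11]{CR}.
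\begin{enumerate}
\item[(H1)] For an irreducible $G$-module $V$, $\dim eV$ is the multiplicity of $V$ in $\Ind_U^G(\theta)$. The nonzero $eV$ are the irreducible $\cH$-modules, each occurring once.
\item[(H2)] As $v$ runs over representatives of $U\backslash G/U$, the nonzero $eve$ form a basis of $\cH$. Here $eve\neq0$ if and only if $\theta(u)=\theta(vuv^{-1})$ for all $u\in U\cap v^{-1}Uv$.
\end{enumerate}
For characters $\alpha,\beta$ of subgroups $A,B$ of $G$, Mackey's formula \cite[\S10]{CR} is
\begin{equation}\label{Mk}
\langle\Ind_A^G\alpha,\Ind_B^G\beta\rangle=\sum_{w\in A\backslash G/B}\langle\alpha,{}^w\beta\rangle_{A\cap wBw^{-1}},\qquad\text{where } {}^w\beta(x)=\beta(w^{-1}xw).
\end{equation}

\medskip
\noindent\textbf{Tableaux.} A \emph{column strict tableau} fills the diagram of a partition with positive integers, weakly increasing in rows and strictly increasing in columns. Its \emph{weight} lists the number of $1$'s, $2$'s, and so on. The RSK correspondence \cite{Kn} is a bijection $b\mapsto(P(b),Q(b))$ from nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$ to pairs of column strict tableaux of equal shape, where $Q(b)$ has weight $\alpha$ and $P(b)$ has weight $\beta$.

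An entry $i$ can lie only in the first $i$ rows. Hence, for partitions $\kappa$ and $\lambda$,
\begin{enumerate}
\item[(T)] a tableau of shape $\kappa$ and weight $\lambda$ exists only if $\kappa\geq\lambda$ lexicographically, and there is exactly one if $\kappa=\lambda$.
\end{enumerate}

\medskip
\noindent\textbf{The general linear group.} Let $G=G_n=\GL_n(\F_q)$, with $G_0$ trivial. Let $U$, $N$ and $W$ be its subgroups of upper unitriangular, monomial and permutation matrices, and let $x_{ij}(t)=1+tE_{ij}$.

A composition $\mu=(\mu_1,\ldots,\mu_\ell)$ of $n$, with zero parts allowed, cuts $\{1,\ldots,n\}$ into successive intervals $I_1,\ldots,I_\ell$. It therefore cuts a matrix into row \emph{bands} and column bands, which meet in \emph{blocks}. Let $P_\mu=L_\mu\ltimes U_\mu$ be the block upper triangular group, where $L_\mu=G_{\mu_1}\times\cdots\times G_{\mu_\ell}$ is block diagonal and $U_\mu$ has identity diagonal blocks. Put $W_\mu=W\cap L_\mu$. The Bruhat decomposition gives
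$$U\backslash G/U\leftrightarrow N,\qquad P_\mu\backslash G/U\leftrightarrow W_\mu\backslash W,\qquad P_\mu\backslash G/P_\nu\leftrightarrow W_\mu\backslash W/W_\nu.$$

A character of $G_n$ has \emph{rank} $n$. For characters $\chi_i$ of rank $\mu_i$ and $\chi$ of rank $n$, let
$$\chi_1\circ\cdots\circ\chi_\ell=\Ind_{P_\mu}^G(\chi_1\otimes\cdots\otimes\chi_\ell),\qquad (r_\mu\chi)(l)=\frac1{|U_\mu|}\sum_{u\in U_\mu}\chi(lu)\quad(l\in L_\mu),$$
where $U_\mu$ acts trivially in the first formula. Thus $r_\mu\chi$ is the character of $L_\mu$ on the $U_\mu$-fixed vectors, and Frobenius reciprocity gives
\begin{equation}\label{adj}
\langle\chi,\chi_1\circ\cdots\circ\chi_\ell\rangle=\langle r_\mu\chi,\chi_1\otimes\cdots\otimes\chi_\ell\rangle.
\end{equation}
The product $\circ$ is associative, by induction in stages. Let $g\mapsto g^\dagger$ be reflection in the antidiagonal. This antiautomorphism preserves conjugacy classes, since a matrix is conjugate to its transpose. It carries $P_{(r,s)}$ to $P_{(s,r)}$, exchanging and reflecting the diagonal blocks, so $\circ$ is commutative.

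Fix a nontrivial additive character $\psi$ of $\F_q$. Call $k$ and $k+1$ \emph{linked} if they lie in the same interval $I_i$, and for $u\in U$ put
$$\psi_\mu(u)=\psi\Big(\sum_{k,\,k+1\text{ linked}}u_{k,k+1}\Big).$$
Let $e_\mu$ be the idempotent of $\psi_\mu$, and write $\cH_\mu=e_\mu\C Ge_\mu$, $\Gamma_\mu=\Ind_U^G(\psi_\mu)$ and $\Gamma_n=\Gamma_{(n)}$. Since $\psi_\mu$ is trivial on $U_\mu$, inducing through $P_\mu$ gives
\begin{equation}\label{stages}
\Gamma_\mu=\Gamma_{\mu_1}\circ\cdots\circ\Gamma_{\mu_\ell}.
\end{equation}

\section{Polynomial matrices and the standard basis of $\cH_\mu$}

Let $\cM$ be the multiplicative monoid of monic polynomials in $\F_q[X]$ with nonzero constant term. Let
\begin{align*}
N_\mu&=\{v\in N\ :\ e_\mu ve_\mu\neq0\},\\
M_\mu&=\Big\{a\in\cM^{\ell\times\ell}\ :\ \sum_j\deg a_{ij}=\mu_i=\sum_j\deg a_{ji}\text{ for all }i\Big\}.
\end{align*}
An element of $\cM$ encodes a list of nonzero scalar matrices by
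\begin{equation}\label{list}
f=c_1+c_2X^{k_1}+c_3X^{k_1+k_2}+\cdots+X^{k_1+\cdots+k_r}\quad\longleftrightarrow\quad(c_1\mathrm{Id}_{k_1},\ldots,c_r\mathrm{Id}_{k_r}),
\end{equation}
where $c_i\neq0$, $k_i>0$, and $f=1$ gives the empty list. Let $v_f$ be the monomial matrix formed by placing this list along the antidiagonal from southwest to northeast.

Given $a\in M_\mu$, cut row band $i$ from bottom to top into pieces of sizes $\deg a_{i1},\ldots,\deg a_{i\ell}$. Cut column band $j$ from right to left into pieces of sizes $\deg a_{1j},\ldots,\deg a_{\ell j}$. Let $v_a\in N$ have $v_{a_{ij}}$ where the two pieces belonging to $a_{ij}$ meet. For example, if $\mu=(3,2)$, then
$$a=\begin{pmatrix}c_1+X^2&c_2+X\\c_3+X&c_4+X\end{pmatrix}\qquad\text{gives}\qquad
v_a=\left(\begin{array}{ccc|cc}0&0&0&0&c_2\\0&c_1&0&0&0\\0&0&c_1&0&0\\\hline0&0&0&c_4&0\\c_3&0&0&0&0\end{array}\right).$$

\begin{theorem}[{\cite[Theorem 3.2]{Th}}]\label{basis}
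The map $a\mapsto v_a$ is a bijection from $M_\mu$ to $N_\mu$.
\end{theorem}

\begin{proof}
Let $v\in N$ have its nonzero entry $v_i$ of column $i$ in row $v(i)$. The group $U\cap v^{-1}Uv$ is generated by the $x_{ij}(t)$ with $i<j$ and $v(i)<v(j)$, and $vx_{ij}(t)v^{-1}=x_{v(i)v(j)}(v_it/v_j)$. The characters $t\mapsto\psi(ct)$, $c\in\F_q$, are distinct. So by (H2), $v\in N_\mu$ if and only if the following holds.
\begin{enumerate}
\item[(i)] If one nonzero entry is northwest of another, and their rows or their columns are linked, then both are linked and the two entries are equal.
\end{enumerate}
A \emph{run} is a maximal string of nonzero entries in positions $(r,c),(r+1,c+1),\ldots$ within one block. Condition (i) says that runs are constant, and that entries of different runs with linked rows or columns lie southwest and northeast of each other. Different runs occupy disjoint intervals of rows and of columns, so (i) is equivalent to
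\begin{enumerate}
\item[(ii)] Each run is constant, and the runs in each band proceed from southwest to northeast.
\end{enumerate}
Each $v_a$ satisfies (ii), and its runs in block $(i,j)$ form the list (\ref{list}) of $a_{ij}$. Conversely, suppose $v$ satisfies (ii), and let $a_{ij}$ encode the runs of block $(i,j)$, read from the southwest. Then $a\in M_\mu$. By (ii), row band $i$ is filled from the bottom by the lists of $a_{i1},\ldots,a_{i\ell}$, and column band $j$ is filled from the left by the lists of $a_{\ell j},\ldots,a_{1j}$. This fixes the rows and columns of every run, so $v=v_a$.
\end{proof}

\begin{theorem}[\cite{GG}]\label{GGthm}
The algebra $\cH_{(n)}$ is commutative. The character $\Gamma_n$ is multiplicity free, with as many constituents as $\cM$ has elements of degree $n$.
\end{theorem}

\begin{proof}
The antiautomorphism $\dagger$ fixes $e_{(n)}$ and every $v_f$. By Theorem \ref{basis} it is the identity on $\cH_{(n)}$, which is therefore commutative of dimension $|M_{(n)}|$. Now apply (H1).
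\end{proof}

\section{An RSK correspondence for polynomial matrices}

Let $\Phi$ be the set of irreducible polynomials in $\cM$. A \emph{$\Phi$-partition} of $n$ is a family of partitions $\lambda=(\lambda^{(f)})_{f\in\Phi}$ with $\sum_f|\lambda^{(f)}|\deg f=n$. A \emph{$\Phi$-tableau} $P$ of shape $\lambda$ is a family of column strict tableaux $P^{(f)}$ of shapes $\lambda^{(f)}$. Its \emph{content} is the sequence $\gamma=(\gamma_1,\gamma_2,\ldots)$ in $\cM$ given by
$$\gamma_i=\prod_{f\in\Phi}f^{\,\text{number of $i$'s in }P^{(f)}},$$
with trailing $1$'s ignored. Its \emph{weight} is $\deg\gamma=(\deg\gamma_1,\deg\gamma_2,\ldots)$.

Let $K_{\lambda\gamma}$ be the number of $\Phi$-tableaux of shape $\lambda$ and content $\gamma$. Let $\hat\cH_\mu^\lambda$ be the set of those of shape $\lambda$ and weight $\mu$, and let $\hat\cH_\mu=\{\lambda:\hat\cH_\mu^\lambda\neq\emptyset\}$. For $\gamma\in\cM^\ell$ and $\delta\in\cM^m$, let $M(\gamma,\delta)$ be the set of $\ell\times m$ matrices over $\cM$ with row products $\gamma_i$ and column products $\delta_j$.

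Factor the entries of a matrix $a$ over $\cM$ as $a_{ij}=\prod_{f\in\Phi}f^{a_{ij}^{(f)}}$, and put
$$P(a)=(P(a^{(f)}))_{f\in\Phi},\qquad Q(a)=(Q(a^{(f)}))_{f\in\Phi}.$$

\begin{theorem}[{cf.\ \cite[Theorem 4.3]{Th}}]\label{RSK}
The map $v_a\mapsto(P(a),Q(a))$ is a bijection from $N_\mu$ to $\bigsqcup_\lambda\hat\cH_\mu^\lambda\times\hat\cH_\mu^\lambda$. Moreover,
\begin{equation}\label{KK}
|M(\gamma,\delta)|=\sum_\lambda K_{\lambda\gamma}K_{\lambda\delta}.
\end{equation}
\end{theorem}

\begin{proof}
A matrix $a$ lies in $M(\gamma,\delta)$ exactly when, for each $f$, the row and column sums of $a^{(f)}$ are the exponents of $f$ in $\gamma$ and $\delta$. So the classical correspondence, applied for each $f$, matches $M(\gamma,\delta)$ with the pairs $(P,Q)$ of equal shape and of contents $\delta$ and $\gamma$. This proves (\ref{KK}). For the first claim, take the union over $\deg\gamma=\deg\delta=\mu$ and use Theorem \ref{basis}.
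\end{proof}

The next theorem completes (b). By (H1), it follows from Theorem \ref{main} below.

\begin{theorem}[{\cite[Theorem 4.2]{Th}}]\label{dims}
The irreducible $\cH_\mu$-modules $\cH_\mu^\lambda$ are indexed by $\lambda\in\hat\cH_\mu$, and $\dim\cH_\mu^\lambda=|\hat\cH_\mu^\lambda|$.
\end{theorem}

\section{A decomposition of $\Ind_U^G(\psi_\mu)$ via unique factorization}

The aim of this section is

\begin{theorem}[{\cite[Theorem 12.1]{Z}}]\label{main}
The irreducible characters $\chi^\lambda$ of $G_n$ can be indexed by the $\Phi$-partitions of $n$ so that, for every composition $\mu$ of $n$,
$$\Gamma_\mu=\sum_\lambda|\hat\cH_\mu^\lambda|\,\chi^\lambda.$$
\end{theorem}

The plan is to recognize the left side of (\ref{KK}) as an inner product of characters, and then to read the irreducible characters off the right side.

\medskip
\noindent\textbf{Two cases of Mackey's formula.} Let $\mu=(\mu_1,\ldots,\mu_\ell)$ and $\nu=(\nu_1,\ldots,\nu_m)$ be compositions of $n$, with intervals $I_i$ and $J_j$.

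\begin{theorem}\label{mackey}
Let $\chi_i$ and $\eta_j$ be characters of ranks $\mu_i$ and $\nu_j$. Then
\begin{align}
\langle\chi_1\circ\cdots\circ\chi_\ell,\ \Gamma_n\rangle&=\prod_i\langle\chi_i,\Gamma_{\mu_i}\rangle,\label{her}\\
\langle\chi_1\circ\cdots\circ\chi_\ell,\ \eta_1\circ\cdots\circ\eta_m\rangle&=\sum_d\Big\langle\bigotimes_ir_{(d_{i1},\ldots,d_{im})}\chi_i,\ \bigotimes_jr_{(d_{1j},\ldots,d_{\ell j})}\eta_j\Big\rangle,\label{par}
\end{align}
where $d$ runs over the nonnegative integer matrices with row sums $\mu$ and column sums $\nu$, and the last inner product is taken on $\prod_{i,j}G_{d_{ij}}$.
\end{theorem}

\begin{proof}
Write $\chi=\bigotimes_i\chi_i$ and $\eta=\bigotimes_j\eta_j$, as characters of $P_\mu$ and $P_\nu$.

For (\ref{her}), apply (\ref{Mk}) to $P_\mu$ and $U$, choosing $w\in W$ with $w^{-1}$ increasing on each $I_i$. Suppose some $w(k)$ lies in an earlier interval than $w(k+1)$. Then $x_{w(k)w(k+1)}(t)\in U_\mu$ acts trivially in $\chi$, while ${}^w\psi_{(n)}$ takes the value $\psi(t)$ on it. So the term of $w$ is zero. The only remaining $w$ is the one whose values list $I_\ell,\ldots,I_1$ in turn. For this $w$ we have $P_\mu\cap wUw^{-1}=L_\mu\cap U$, and ${}^w\psi_{(n)}=\psi_\mu$ on this group. By Frobenius reciprocity its term is $\prod_i\langle\chi_i,\Gamma_{\mu_i}\rangle$.

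For (\ref{par}), apply (\ref{Mk}) to $P_\mu$ and $P_\nu$. The double cosets correspond to the matrices $d$ by $d_{ij}=|D_{ij}|$, where $D_{ij}=I_i\cap wJ_j$. Cut matrices into blocks by the sets $D_{ij}$. An element $x$ of $P_\mu\cap wP_\nu w^{-1}$ has arbitrary invertible diagonal blocks $g_{ij}$. Its off-diagonal block $(D_{ij},D_{i'j'})$ is arbitrary if $i\leq i'$ and $j\leq j'$, and is zero otherwise. Now $\chi(x)$ involves only blocks with $i=i'$, and ${}^w\eta(x)$ involves only blocks with $j=j'$. Once the $g_{ij}$ are fixed, these two functions depend on disjoint sets of free entries. The mean of $\chi(x)\overline{{}^w\eta(x)}$ is then the product of the two means, namely
$$\prod_i(r_{(d_{i1},\ldots,d_{im})}\chi_i)(g_{i1},\ldots,g_{im})\cdot\prod_j\overline{(r_{(d_{1j},\ldots,d_{\ell j})}\eta_j)(g_{1j},\ldots,g_{\ell j})}.$$
Averaging over the $g_{ij}$ gives the term of $d$.
\end{proof}

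\noindent\textbf{The monoid of generic characters.} An irreducible character is \emph{generic} if it occurs in some $\Gamma_n$, $n\geq0$. Let $\cS$ be the set of generic characters.

\begin{theorem}\label{monoid}
There is a bijection $\cM\to\cS$, $g\mapsto\sigma_g$, taking degree to rank, such that the characters $\pi_\gamma=\sigma_{\gamma_1}\circ\cdots\circ\sigma_{\gamma_\ell}$ satisfy
$$\langle\pi_\gamma,\pi_\delta\rangle=|M(\gamma,\delta)|$$
for all $\gamma\in\cM^\ell$ and $\delta\in\cM^m$ of the same total degree.
\end{theorem}

\begin{proof}
There are four steps.

(a) \emph{$\cS$ is a commutative monoid.} By (\ref{her}) and Theorem \ref{GGthm}, a $\circ$-product of irreducible characters has no generic constituent unless every factor is generic. In that case it has exactly one, of multiplicity one. For $\alpha,\beta\in\cS$, let $\alpha*\beta$ be the generic constituent of $\alpha\circ\beta$. However it is bracketed or ordered, $\alpha_1*\cdots*\alpha_\ell$ is the generic constituent of $\alpha_1\circ\cdots\circ\alpha_\ell$. So $(\cS,*)$ is a commutative monoid graded by rank, and its identity $1$ is its only element of rank $0$.

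(b) \emph{Inner products count matrices over $\cS$.} By (a) and (\ref{adj}), for $\alpha\in\cS$,
$$r_\nu\alpha=\sum\beta_1\otimes\cdots\otimes\beta_m,$$
summed over the $\beta_j\in\cS$ of ranks $\nu_j$ with $\beta_1*\cdots*\beta_m=\alpha$. Substitute this in (\ref{par}). By orthonormality, for $\alpha_i,\beta_j\in\cS$,
\begin{equation}\label{gram}
\langle\alpha_1\circ\cdots\circ\alpha_\ell,\ \beta_1\circ\cdots\circ\beta_m\rangle=\mathrm{Card}\left\{\begin{array}{c}\ell\times m\text{ matrices over $\cS$ with row}\\ \text{products $\alpha_i$ and column products $\beta_j$}\end{array}\right\}.
\end{equation}

(c) \emph{$\cS$ has unique factorization.} An \emph{atom} is an element other than $1$ that is not a product of two elements other than $1$. By induction on rank, every element is a product of atoms. Suppose $\alpha_1*\cdots*\alpha_\ell=\beta_1*\cdots*\beta_m$, where all factors are atoms. The two characters in (\ref{gram}) then share a constituent, so the set on the right contains a matrix. Each row and each column of this matrix has exactly one entry other than $1$, because its product is an atom. Hence the $\beta_j$ are a rearrangement of the $\alpha_i$.

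(d) \emph{$\cS$ is isomorphic to $\cM$.} Both graded monoids have unique factorization, and by Theorem \ref{GGthm} they have the same finite number of elements in each degree. The number of non-atoms of degree $n$ is determined by the numbers of atoms of smaller degrees. By induction, the two monoids have equally many atoms in each degree. Any degree preserving bijection from $\Phi$ to the atoms of $\cS$ extends to an isomorphism $g\mapsto\sigma_g$, and (\ref{gram}) becomes the stated formula.
\end{proof}

\noindent\textbf{The irreducible characters.} Theorem \ref{monoid} and (\ref{KK}) give
\begin{equation}\label{chol}
\langle\pi_\gamma,\pi_\delta\rangle=\sum_\kappa K_{\kappa\gamma}K_{\kappa\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For a $\Phi$-partition $\lambda$ of $n$, define the content $\gamma(\lambda)$ by $\gamma(\lambda)_i=\prod_ff^{\lambda^{(f)}_i}$. Enumerate $\Phi$, and order the $\Phi$-partitions of $n$ lexicographically. By (T),
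\begin{equation}\label{tri}
K_{\lambda\gamma(\lambda)}=1\qquad\text{and}\qquad K_{\kappa\gamma(\lambda)}=0\quad\text{for }\kappa<\lambda.
\end{equation}
We construct, by downward induction on $\lambda$, distinct irreducible characters $\chi^\lambda$ such that
\begin{equation}\label{young}
\langle\chi^\lambda,\pi_\delta\rangle=K_{\lambda\delta}\qquad\text{for all $\delta$ of total degree $n$.}
\end{equation}
Suppose this has been done for all $\kappa>\lambda$. Put $\gamma=\gamma(\lambda)$ and
$$\chi^\lambda=\pi_\gamma-\sum_{\kappa>\lambda}K_{\kappa\gamma}\chi^\kappa.$$
Each $\chi^\kappa$ has been removed with its exact multiplicity in $\pi_\gamma$. So $\chi^\lambda$ is the character of a module containing no $\chi^\kappa$ with $\kappa>\lambda$. By (\ref{chol}) and (\ref{tri}),
$$\langle\chi^\lambda,\pi_\delta\rangle=\sum_{\kappa\geq\lambda}K_{\kappa\gamma}K_{\kappa\delta}-\sum_{\kappa>\lambda}K_{\kappa\gamma}K_{\kappa\delta}=K_{\lambda\delta}.$$
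In particular $\langle\chi^\lambda,\chi^\lambda\rangle=\langle\chi^\lambda,\pi_\gamma\rangle=1$, which completes the induction.

By rational canonical form, $G_n$ has one conjugacy class for each $\Phi$-partition of $n$. The $\chi^\lambda$ are therefore all the irreducible characters. Finally, (\ref{stages}) and Theorem \ref{GGthm} give $\Gamma_\mu=\sum_{\deg\delta=\mu}\pi_\delta$, so
\[\langle\chi^\lambda,\Gamma_\mu\rangle=\sum_{\deg\delta=\mu}K_{\lambda\delta}=|\hat\cH_\mu^\lambda|.\qedhere\]
\end{proof}

\section{A commutative subalgebra and its weight spaces}

Write $T_a=e_\mu v_ae_\mu$ for $a\in M_\mu$, and $\cH_\mu^\lambda=e_\mu G^\lambda$, where the module $G^\lambda$ affords $\chi^\lambda$. Since $U=(U\cap L_\mu)\ltimes U_\mu$,
$$e_\mu=e_L\varepsilon,\qquad\text{where}\quad e_L=e_{(\mu_1)}\otimes\cdots\otimes e_{(\mu_\ell)}\in\C L_\mu,\quad\varepsilon=\frac1{|U_\mu|}\sum_{u\in U_\mu}u.$$

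\begin{theorem}[{\cite[Theorem 6.1]{Th}}]\label{cartan}
There is an algebra embedding $\cH_{(\mu_1)}\otimes\cdots\otimes\cH_{(\mu_\ell)}\to\cH_\mu$ sending $T_{(f_1)}\otimes\cdots\otimes T_{(f_\ell)}$ to $T_a$, where $a$ has diagonal $f_1,\ldots,f_\ell$ and all other entries $1$. Its image $\cL_\mu=e_\mu\C L_\mu e_\mu=e_\mu\C P_\mu e_\mu$ is commutative.
\end{theorem}

\begin{proof}
As $P_\mu=L_\mu\ltimes U_\mu$, the idempotent $\varepsilon$ commutes with $L_\mu$, and $x\mapsto x\varepsilon$ is injective and multiplicative on $\C L_\mu$. This map sends $e_Lxe_L$ to $e_\mu xe_\mu$. Restrict it to $e_L\C L_\mu e_L=\bigotimes_i\cH_{(\mu_i)}$, which is commutative by Theorem \ref{GGthm}, and note that $v_a=v_{f_1}\oplus\cdots\oplus v_{f_\ell}$. The two descriptions of the image agree because $ue_\mu=e_\mu$ for $u\in U_\mu$.
\end{proof}

For $\gamma\in\cM^\ell$ with $\deg\gamma=\mu$, let $V^\gamma$ be the $L_\mu$-module affording $\sigma_{\gamma_1}\otimes\cdots\otimes\sigma_{\gamma_\ell}$. By (H1), the lines $e_LV^\gamma$ are the irreducible $\cL_\mu$-modules, and $e_L$ kills every other irreducible $L_\mu$-module. The \emph{$\gamma$-weight space} of an $\cH_\mu$-module is its $\cL_\mu$-isotypic component of type $e_LV^\gamma$.

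\begin{theorem}[{\cite[Theorem 6.2]{Th}}]\label{weights}
The $\gamma$-weight space of $\cH_\mu^\lambda$ has dimension $K_{\lambda\gamma}$.
\end{theorem}

\begin{proof}
We have $\cH_\mu^\lambda=e_L(\varepsilon G^\lambda)$. The $L_\mu$-module $\varepsilon G^\lambda$ affords $r_\mu\chi^\lambda$, so by (\ref{adj}) and (\ref{young}) it contains $V^\gamma$ exactly $K_{\lambda\gamma}$ times.
\end{proof}

\section{A comparison with Green's labels}

Results (a), (b) and (c) are now proved. It remains to translate them into the labels of \cite{Th}.

Let $\Theta$ be the set of orbits of $\xi\mapsto\xi^q$ on the direct limit, along norm maps, of the character groups of the $\F_{q^n}^*$. For each $n$, the orbits of size dividing $n$ have total size $q^n-1$, and the $f\in\Phi$ of degree dividing $n$ have total degree $q^n-1$. Hence there is a bijection $\Theta\to\Phi$ taking size to degree. Fix any such bijection, and use it to identify the two sets.

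Green's labels are defined by the characteristic map \cite{Gr}, \cite[Chapter IV]{Mac}. This identifies the ring of class functions on all the $G_n$, under $\circ$, with the tensor product of rings of symmetric functions in variables $Y^{(\varphi)}$, $\varphi\in\Theta$. It has the following two properties.
\begin{enumerate}
\item[(G1)] The irreducible characters are the products of Schur functions $s_\lambda=\prod_\varphi s_{\lambda^{(\varphi)}}(Y^{(\varphi)})$.
\item[(G2)] The power sum $p_k(Y^{(\varphi)})$ is a class function on $G_n$, $n=k|\varphi|$, whose values on unipotent elements depend only on $n$.
\end{enumerate}
Property (G2) is read off from the definition of the variables,
$$p_k(Y^{(\varphi)})=(-1)^{n-1}\sum_{x\in\F_{q^n}^*}\xi(x)\,p_{n/\deg f_x}(X^{(f_x)}),\qquad\xi\in\varphi.$$
Here $f_x$ is the minimal polynomial of $x$, and $p_r(X^{(f)})$ is a class function supported on matrices with characteristic polynomial $f^r$. Only $x=1$ contributes on unipotent elements.

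\begin{theorem}
The bijection from $\Phi$ to the atoms of $\cS$ can be chosen so that $\chi^\lambda=s_\lambda$ for all $\lambda$. With this choice, $\sigma_g=\prod_\varphi s_{(k_\varphi)}(Y^{(\varphi)})$ for $g=\prod_\varphi\varphi^{k_\varphi}$.
\end{theorem}

\begin{proof}
The irreducible character $\rho_\varphi=s_{(1)}(Y^{(\varphi)})=p_1(Y^{(\varphi)})$ has only one box, so it occurs in no product of two characters of positive rank. Like every irreducible character, it occurs in some $\pi_\gamma$. It is therefore generic and an atom. By the count in step (d), the $\rho_\varphi$ are all the atoms, and we choose $\sigma_\varphi=\rho_\varphi$.

Following \cite{Z,Th}, put $\Psi(\chi)=\langle\chi,\Gamma_n\rangle$ for a class function $\chi$ on $G_n$. This is a ring homomorphism by (\ref{her}), and it depends only on unipotent values. Taking $\varphi'$ of size $k|\varphi|$, (G2) gives $\Psi(p_k(Y^{(\varphi)}))=\Psi(\rho_{\varphi'})=1$. So $\Psi$ is the substitution $Y^{(\varphi)}=(1,0,0,\ldots)$, and $\prod_\varphi s_{(k_\varphi)}(Y^{(\varphi)})$ is generic. This character occurs in $\prod_\varphi\rho_\varphi^{k_\varphi}$, so it equals $\sigma_g$.

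For ordinary Schur functions, the coefficient of $s_\kappa$ in $s_{(k_1)}s_{(k_2)}\cdots$ counts the column strict tableaux of shape $\kappa$ and weight $(k_1,k_2,\ldots)$, by Pieri's rule \cite[I.5.16]{Mac}. Together with (\ref{young}), this gives $\sum_\lambda K_{\lambda\gamma}s_\lambda=\pi_\gamma=\sum_\lambda K_{\lambda\gamma}\chi^\lambda$ for all $\gamma$. Now (\ref{tri}) forces $\chi^\lambda=s_\lambda$.
\end{proof}

Thus the modules $\cH_\mu^\lambda$ are those of \cite{Th}, and our contents $\gamma$ are the sequences of one-row $\Theta$-partitions that serve as weights there.

\end{document}
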